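\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\inv{^{-1}}
\def\area{\operatorname{Area}}
\def\mk{\operatorname{mk}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\O{\mathcal{O}}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}

\title{The phase transition of random subgroups of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a free group $F$ of rank $r\ge2$, choose a subgroup $H$ uniformly among
those whose Stallings graph has $n$ vertices and whose rank is a given integer
$k\sim cn$. We find an explicit constant $c_*$, about $0.28$ when $r=2$, at
which both $H$ and the group $G=F/\langle\!\langle H\rangle\!\rangle$ change
nature. If $c>c_*$, then $G$ is trivial with probability tending to $1$. If
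$0<c<c_*$, then with probability bounded away from $0$, $G$ is an infinite
torsion-free hyperbolic group with Kazhdan's property~(T). The probability that
$H$ is malnormal converges to an explicit infinite product, which is positive
exactly when $c<c_*$.
\end{abstract}

\bigskip

What a typical subgroup of a free group looks like, and what group it presents,
depends on how subgroups are drawn. The classical method is to draw long
reduced words. A fixed number of such words generically generates a malnormal
subgroup \cite{Jitsukawa} and presents a hyperbolic group \cite{AO}. With
exponentially many words one obtains Gromov's density model, where the
presented group passes from hyperbolic to (almost) trivial at density $1/2$
\cite{Gromov93,Ollivier04}.

Bassino, Nicaud and Weil \cite{BNW} proposed to draw the subgroup itself,
uniformly among those whose Stallings graph has $n$ vertices. They closed their
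paper with questions on subgroups of prescribed rank, and on the comparison of
generic properties in the two settings. With Martino and Ventura \cite{BMNVW},
they then found that their random subgroups are almost never malnormal and
almost always present the trivial group. But these subgroups have rank close to
$(r-1)n$, the largest possible value. They sit at one end of a family of
distributions, indexed by the ratio $c$ of the rank to the size.

The main result of this paper locates the phase transition in this family. There
is a critical ratio $c_*$, above which the behavior found in \cite{BMNVW}
persists. Below $c_*$, with positive probability, the subgroup is malnormal and
it presents a non-elementary hyperbolic group. Moreover property~(T) holds for
every $c>0$, whereas it fails at small densities in Gromov's model \cite{OW}.
The precise statements are in Section~\ref{sec:results}.

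Groups presented by randomly labeled graphs of large girth go back to Gromov
\cite{Gromov03}. The closest earlier result is that of Bunina, Lee, Miasnikov
and Muliarchyk \cite{BLMM}, which builds on a construction of OpenAI (see also
\cite{LM}). They prescribe the local types of the vertices, require all degrees
to be at least $3$, condition on the girth being of order $\log n$, and prove
hyperbolicity under a spectral condition. For the types that occur here, their
condition reads $c<c_*$. They point out that their work does not establish a
phase transition.

A uniform subgroup meets neither of their requirements. Its graph has many
vertices of degree $2$ and, more seriously, cycles at all scales, from bounded
length to $\log n$ and beyond. The local-to-global principle on which the usual
proofs rest needs relators of comparable lengths, an obstacle which Ollivier
discusses in \cite{Ollivier04,Invitation}. We replace it with an induction on
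the scale, using planar separators, in which the cogrowth of the intermediate
groups is kept close to that of the free group. The role of cogrowth and of
centralizers, and the sorting of relators by multiplicity, come from Ollivier
\cite{Ollivier04,Ollivier05}; edges are sorted in the same way in \cite{BLMM}.

Section~\ref{sec:enum} reduces the problem to a model of independent random
bijections. Collapse and property~(T) are treated in Section~\ref{sec:collapse}.
Section~\ref{sec:incompressible} contains the probabilistic estimate from which
we derive malnormality (Section~\ref{sec:malnormal}) and hyperbolicity
(Section~\ref{sec:hyperbolic}). We end with a few questions.

\medskip

Throughout, $A$ is a basis of $F$, $r=|A|\ge2$, $\tilde A=A\sqcup A\inv$ and
$q=2r-1$. An event holds \emph{with high probability} if its probability tends
to $1$ as $n\to\infty$.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{General notions and main results}

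\subsection{Graphs, subgroups and presentations}

An \emph{$A$-graph} is a finite graph with oriented edges labeled in $A$, in
which each letter of $\tilde A$ can be read in at most one way from each vertex.
The set of letters that can be read from a vertex is its \emph{type}; the
cardinality of the type is the degree. A \emph{core graph} is an $A$-graph, not
necessarily connected, whose degrees are all at least $2$. Paths in $A$-graphs
are non-backtracking, and a \emph{cycle} is an embedded closed path. The
\emph{girth} is the least length of a cycle.

A non-trivial finitely generated subgroup $H$ is represented by its Stallings
graph \cite{Stallings,KM}. This consists of a connected core graph $\Gamma$ and
a path, the \emph{tail}, possibly of length $0$, which joins $\Gamma$ to the
base vertex. The \emph{size} of $H$ is the total number of vertices, and its
rank is $|E(\Gamma)|-|V(\Gamma)|+1$. The subgroup $H$ is \emph{malnormal} if
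$H\cap gHg\inv=1$ for all $g\notin H$. This fails if and only if some non-empty
cyclically reduced word labels closed paths at two distinct vertices of $\Gamma$
\cite{KM}.

The group \emph{presented by $H$} is $G=F/\langle\!\langle H\rangle\!\rangle$.
It is the fundamental group of the $2$-complex $X$ obtained by attaching the
cone over $\Gamma$ to the rose on $A$.

A \emph{cyclic word} is a non-empty cyclically reduced word, taken up to
rotation and inversion. It is \emph{aperiodic} if it is not a proper power. The
number of aperiodic cyclic words of length $j$ is asymptotic to $q^j/(2j)$.

\subsection{The critical rank}\label{sec:results}

Let $\phi(y)=(1+y)^{2r}-1-2ry$ be the generating polynomial of the subsets of
$\tilde A$ with at least two elements. For $0<c<r-1$, let $\xi$ be the positive
solution of $\xi\phi'(\xi)/\phi(\xi)=2+2c$, and put
$$\lambda=\frac{\xi\phi''(\xi)}{\phi'(\xi)},\qquad
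p=\frac{2rq\,\xi}{\phi'(\xi)},\qquad
\alpha=\frac\lambda q,\qquad \beta=\frac pq .$$
As we will see, a path in the random graph has $\lambda$ continuations on
average, and $p$ is the probability that it has only one. When $c$ goes from $0$
to $r-1$, $\lambda$ increases from $1$ to $q$ and $p$ decreases from $1$ to $0$.
We define $c_*$ by the equation
$$\lambda=\sqrt{2r-1}.$$
For $r=2$ we have $\lambda=3(1+\xi)^2/(3+3\xi+\xi^2)$ and $c_*=0.2805\ldots$

In the next two statements, $0<c<r-1$, $k=k(n)$ satisfies $k/n\to c$, and $H$ is
uniformly distributed among the subgroups of size $n$ and rank $k$.

\begin{theorem}\label{thm:main}
Let $G$ be the group presented by $H$.
\begin{itemize}
\item[(1)] If $c>c_*$, then $G$ is trivial with high probability.
\item[(2)] For every $c$, $G$ has property~(T) with high probability.
\item[(3)] If $c<c_*$, let $P_n$ be the probability that $X$ is aspherical and
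$G$ is a non-elementary torsion-free hyperbolic group. Then $\liminf P_n>0$, and
$\liminf P_n$ tends to $1$ as $c\to0$. More precisely, for every large enough
$g$, the event that $\Gamma$ has girth at least $g$ has positive limiting
probability, and conditionally on it the conclusion holds with probability at
least $1-\O(1/g)-o(1)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:malnormal}
The probability that $H$ is malnormal converges to
$$\prod_w\left(1-\frac{\alpha^{|w|}\,(\alpha^{|w|}-\beta^{|w|})}{1-\beta^{|w|}}\right),$$
where $w$ runs over the aperiodic cyclic words. This product is positive if and
only if $c<c_*$.
\end{theorem}

\begin{remark}
Statement (3) cannot hold with high probability. By
Proposition~\ref{prop:poisson} below, there is a positive limiting probability
that every letter labels a loop of $\Gamma$, in which case $G$ is trivial.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%
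\section{Enumeration of core graphs}\label{sec:enum}

\subsection{The distribution of types}

A \emph{type function} $\tau$ assigns to each element of $\{1,\dots,n\}$ a subset
of $\tilde A$ with at least two elements, in such a way that the number $n_a$ of
vertices whose type contains $a$ satisfies $n_a=n_{a\inv}$. A core graph with
these types is given by one bijection for each $a\in A$, so there are
$\prod_{a\in A}n_a!$ of them. We let $\Gamma(\tau)$ be a uniformly random one.

Let $\pi(Q)=\xi^{|Q|}/\phi(\xi)$ for $Q\subseteq\tilde A$, $|Q|\ge2$. Under this
probability distribution, each letter belongs to $Q$ with probability
$\bar p=(1+c)/r$, and for distinct letters $a,b$,
\begin{equation}\label{eq:turns}
\pi\{Q\mid a,b\in Q\}=\alpha\bar p,\qquad \pi(\{a,b\})=\beta\bar p.
\end{equation}
A sequence of type functions is \emph{regular} if the empirical distribution of
the types tends to $\pi$.

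\begin{lemma}\label{lem:count}
The number of core graphs on $\{1,\dots,n\}$ with $m$ edges is at most
\begin{equation}\label{eq:count}
(m+1)^{\O(1)}\,\phi(y)^n\,y^{-2m}\,\Big(\frac m{re}\Big)^m
\end{equation}
for every $y>0$. If $m/n\to1+c$ and $y=\xi$, this bound is attained up to a
factor $e^{o(n)}$ by the graphs with a regular type distribution, and for each
$\delta>0$, the graphs whose type distribution is at distance at least $\delta$
from $\pi$ form an exponentially small fraction.
\end{lemma}

\begin{proof}
Let $\Phi(z)=\sum_{|Q|\ge2}\prod_{a\in Q}z_a$. Fix the numbers $n_a$ and put
$z_a=y\sqrt{rn_a/m}$. The mean of the $z_a$ is at most $y$, with equality only
if the $n_a$ are all equal. Maclaurin's inequalities then give
$\Phi(z)\le\phi(y)$. At most $\Phi(z)^n/\prod_{a\in\tilde A}z_a^{n_a}$ type
functions have these values $n_a$. By Stirling's formula, each of them carries
at most $(m+1)^{\O(1)}(m/re)^my^{-2m}\prod_{a\in\tilde A}z_a^{n_a}$ graphs. This
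proves~\eqref{eq:count}.

The number of graphs with a feasible type distribution $\nu$ is
$(n/e)^m\exp(n\Psi(\nu)+\O(\log n))$, where
$$\Psi(\nu)=-\sum_Q\nu(Q)\log\nu(Q)+\frac12\sum_{a\in\tilde A}\nu_a\log\nu_a,
\qquad\nu_a=\nu\{Q\mid a\in Q\}.$$
Suppose that $\sum\nu_a=2+2c$ and take $z_a=\xi\sqrt{\nu_a/\bar p}$. Gibbs'
inequality and $\Phi(z)\le\phi(\xi)$ give
$$\Psi(\nu)\le\log\phi(\xi)-(2+2c)\log\xi+(1+c)\log\bar p,$$
with equality only for $\nu=\pi$. Feasible distributions tending to $\pi$ exist:
round $n\pi$, and correct each $n_a$ by moving $o(n)$ vertices between a type
$Q$ and the type $Q\cup\{a\}$. There are polynomially many feasible
distributions and $\Psi$ is continuous, so the result follows.
\end{proof}

\subsection{Connectedness and cycles of bounded length}

In this section $\tau$ is regular and $\Gamma=\Gamma(\tau)$. For small
$\epsilon$, any $m\le r\epsilon n$ prescribed edges are present with probability
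at most $\big((1+\O(\epsilon)+o(1))/(\bar pn)\big)^m$. A vertex of a subgraph is
\emph{open} if it has a smaller degree in the subgraph than in $\Gamma$.

\begin{lemma}\label{lem:sets}
\begin{itemize}
\item[(a)] There are positive constants $C$, $\gamma$, $\epsilon<1/(2C)$ and
$p_1<1$ such that, for $n$ large, $u\le\epsilon n$ and $j\ge0$, the expected
number of core subgraphs with $u$ vertices, $u+j$ edges and at most $\gamma u$
open vertices is at most $Cp_1^u(Cu/n)^j$.
\item[(b)] For each $\epsilon>0$ there is $\delta>0$ such that, with high
probability, at least $\delta n$ edges leave every vertex set $U$ with
$\epsilon n\le|U|\le(1-\epsilon)n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $m=u+j\le ru$. A given core graph on $\{1,\dots,u\}$ has on average at
most $(1+\O(\epsilon))^u\,n^{-j}(\xi^2/\bar p)^m\phi(\xi)^{-u}$ embeddings
without open vertices. By \eqref{eq:count} and $(m/u)^u\le e^j$, the number of
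these graphs, divided by $u!$, is at most
$u^{\O(1)}(\phi(y)/ry^2)^u(C_yu)^j$. Now $\phi(y)/ry^2\to q$ as $y\to0$, and
$q\xi^2/(\bar p\,\phi(\xi))=p<1$. We fix $y$ small. Allowing open vertices costs
a factor $\sum_{i\le\gamma u}\binom ui\O(1)^i$, which is absorbed if $\gamma$
is small. Finally we choose $\epsilon$ small.

(b) Suppose that $U$ contains a fraction $s_Q$ of the vertices of type $Q$, and
let $s_a$ be the mean of the $s_Q$ over the types containing $a$, for the weights
$\pi(Q)$. Write $h$ for the binary entropy. There are
$\exp(n\sum\pi(Q)h(s_Q)+o(n))$ such sets. For each of them, the probability that
fewer than $\delta n$ edges leave $U$ is at most
$\exp(-\frac n2\sum_{a\in\tilde A}\bar p\,h(s_a)+\delta'n)$, where $\delta'\to0$
with $\delta$. Indeed, each bijection must match, up to $\delta n$ exceptions,
the vertices of $U$ with vertices of $U$. By concavity,
$$\sum_Q\pi(Q)h(s_Q)-\frac12\sum_a\bar p\,h(s_a)\le
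\sum_Q\pi(Q)\Big(1-\frac{|Q|}2\Big)h(s_Q)\le0 .$$
Equality forces every $s_Q$ to be equal to $s_{\tilde A}$, and
$h(s_{\tilde A})=0$. Our bounds on $|U|$ exclude this, and we conclude by
compactness.
\end{proof}

A cycle is \emph{isolated} if it is a connected component. By
Lemma~\ref{lem:sets},
\begin{equation}\label{eq:connected}
\lim_{g'\to\infty}\limsup_{n\to\infty}\
\mathbb P\{\text{$\Gamma$ is disconnected and has no isolated cycle shorter than $g'$}\}=0.
\end{equation}

\begin{proposition}\label{prop:poisson}
The probability that $\Gamma$ is connected has a positive limit. Conditionally
on this event, the numbers of cycles labeled by any finite set of cyclic words
converge to independent Poisson variables. If $w$ is aperiodic, the mean
corresponding to $w^i$ is $(\alpha^{i|w|}-\beta^{i|w|})/i$.
\end{proposition}

\begin{proof}
A cycle labeled $w^i$ has $i$ automorphisms, since no non-trivial element of $F$
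is conjugate to its inverse. By \eqref{eq:turns}, the expected number of such
cycles tends to $\alpha^{i|w|}/i$, and that of the isolated ones to
$\beta^{i|w|}/i$. In the joint factorial moments, tuples of disjoint cycles
contribute the product of the means. The other tuples contribute $\O(1/n)$,
since their union has more edges than vertices. Thus the numbers of isolated and
of non-isolated cycles converge to independent Poisson variables. The means for
isolated cycles have a finite sum because $q\beta<1$, and \eqref{eq:connected}
completes the proof.
\end{proof}

\subsection{From subgroups to core graphs}

\begin{proposition}\label{prop:reduction}
Let $H$ be as in Section~\ref{sec:results}. Number the $n'$ vertices of its core
graph at random, and let $\tau$ be the resulting type function. Given $n'$ and
$\tau$, the core graph is distributed as $\Gamma(\tau)$ conditioned on being
connected. Moreover $n'/n\to1$ and the type distribution tends to $\pi$, in
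probability.
\end{proposition}

\begin{proof}
Let $t=n-n'$ and $m'=n'+k-1$. A connected core graph on $\{1,\dots,n'\}$ with
$m'$ edges can be given a base vertex in $n'$ ways if $t=0$, and a tail in
$(2rn'-2m')q^{t-1}$ ways if $t>0$. Each subgroup is obtained $n'!$ times, since
based Stallings graphs have no automorphisms. This proves the first statement.

By \eqref{eq:count}, at most $n^{\O(1)}q^te^{f(n')}$ subgroups have a tail of
length $t$, where
$$f(n')=n'\log\phi(\xi)-2m'\log\xi+m'\log\frac{m'}{re}-n'\log\frac{n'}e .$$
For $n'\le n$ we have $m'/n'\ge1+c-o(1)$, and hence
$$f'(n')=\log\frac{\phi(\xi)\,m'}{r\xi^2n'}\ge\log\frac qp-o(1).$$
So the count is at most $n^{\O(1)}(p+o(1))^te^{f(n)}$. By Lemma~\ref{lem:count}
and Proposition~\ref{prop:poisson}, there are $e^{f(n)-o(n)}$ subgroups with
$t=0$. Therefore $t=o(n)$ in probability. The same two results then give the
convergence of the types.
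\end{proof}

From now on, $\tau$ is regular and $\Gamma=\Gamma(\tau)$ has $n$ vertices. It
suffices to prove our theorems for this graph, conditioned on being connected.
Events of high probability remain so under this conditioning.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Collapse and property (T)}\label{sec:collapse}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Here $q\alpha^2>1$. Fix $a\in A$ and a large integer $j$. A proportion bounded
away from $0$ of the reduced words $w$ of length $j$ are such that $w$ and $wa$
are cyclically reduced and aperiodic. Each cyclic word arises in this way from
$\O(j)$ words $w$. So we can select $\Omega(q^j/j)$ words $w$ for which all the
cyclic words $w$ and $wa$ are distinct. By Proposition~\ref{prop:poisson}, the
events ``$w$ and $wa$ both label cycles'' are independent in the limit, each
with probability $\Omega(\alpha^{2j})$. Any one of them implies $a=1$ in $G$.
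The limiting probability that none occurs is at most
$\exp(-\Omega((q\alpha^2)^j/j))$, which tends to $0$ as $j\to\infty$.
\end{proof}

The \emph{kernel} of $\Gamma$ is the graph obtained by suppressing the vertices
of degree $2$. An edge $e$ of the kernel is a path of $\Gamma$, of length $|e|$.

\begin{lemma}\label{lem:kernel}
Condition on $\Gamma$ being connected. There is $\gamma_1>0$ such that, with
high probability, at least $\gamma_1|U|$ edges of the kernel leave every set $U$
containing at most half of its vertices. The expectation of $\sum_e|e|^2$ is
$\O(n)$.
\end{lemma}

\begin{proof}
We may assume that $U$ spans a connected subgraph of the kernel, and that the
number $b$ of edges leaving it is less than $|U|/2$. Let $\hat U$ be the
corresponding subgraph of $\Gamma$, and take $\epsilon,\gamma$ from
Lemma~\ref{lem:sets}(a). The kernel has $\Omega(n)$ vertices, so if $\hat U$ has
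more than $\epsilon n$ vertices, Lemma~\ref{lem:sets}(b) applies.

Otherwise, the edges of $\hat U$ outnumber its vertices by $j\ge|U|/4>0$.
Deleting leaves repeatedly yields a core subgraph with the same excess $j$, with
$u\ge j/r$ vertices, at most $b$ of which are open. Summing the bound of
Lemma~\ref{lem:sets}(a) over $u$ and over $j\ge1$ gives $o(1)$. So with high
probability $b>\gamma u\ge\gamma|U|/(4r)$.

Finally, by \eqref{eq:turns}, the expected number of paths through
$t\le\epsilon n$ consecutive vertices of degree $2$ is $\O(np_2^t)$ for some
$p_2<1$, if $\epsilon$ is small. This gives the last statement.
\end{proof}

The next argument adapts that of Gromov and Silberman
\cite{Gromov03,Silberman}. It uses the following theorem
\cite{Mok,KoS,Shalom}: an $A$-generated group without property~(T) has a
non-zero $1$-cocycle $b$, for some unitary representation, such that
$\sum_{a\in\tilde A}b(a)=0$.

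\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $b$ be such a cocycle on $G$, with $\max_a\|b(a)\|=1$. Let $e_j$ be the mean
of $\|b(w)\|^2$ over the reduced words of length $j$. For every $g\in G$, the
mean of $\|b(ga)\|^2$ over $a\in\tilde A$ is $\|b(g)\|^2+e_1$. Hence
$qe_{j+1}+e_{j-1}=(q+1)(e_j+e_1)$, and by induction $e_j\ge je_1\ge j/r$.

Map $\Gamma$ to the Cayley graph of $G$, preserving labels, and compose with
$b$. We get a function $f$ on the vertices such that $\|f(x)-f(y)\|=\|b(w)\|$
whenever $w$ labels a path from $x$ to $y$. Fix $\delta>0$. By
Lemma~\ref{lem:kernel} and Cheeger's inequality, with probability at least
$1-\delta$, every such $f$ satisfies $\sum_x\|f(x)-\bar f\|^2\le C_\delta n$.
Here the sum and the mean $\bar f$ are taken over the vertices of the kernel.

Consider the non-backtracking random walk $x_0,\dots,x_j$ on $\Gamma$ started
from a uniform oriented edge. It is stationary. So the expectation of
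$\|f(x_0)-f(x_j)\|^2$, restricted to the event that $x_0$ and $x_j$ are in the
kernel, is $\O(C_\delta)$, independently of $j$. For fixed $j$ and $w$, the
probability that this event occurs and the walk reads $w$ is a local statistic
of $\Gamma$. Neighborhoods of two random vertices are asymptotically independent
trees, so this statistic converges in probability. By the symmetry of $\pi$, its
limit is $(1-p)^2/(2rq^{j-1})$. Thus $e_j=\O(C_\delta)$, a contradiction if $j$
was chosen large enough.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small subgraphs are incompressible}\label{sec:incompressible}

From now on $c<c_*$. We fix a rational number $d<1/2$ with $\lambda<q^d$.
Implicit constants depend only on $r$ and $d$, while ``$n$ large'' may depend on
all fixed parameters. We put
$$\ell=(\log n)^{1.001},\qquad\ell_0=\ell^{\,0.99}=o(\log n).$$
A cycle is \emph{short} if its length is at most $\ell_0$, and \emph{long}
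otherwise. We let $\Gamma_T$ be the union of the cycles of length at most $T$,
and $|\Delta|$ the number of edges of a graph $\Delta$.

\subsection{Sparseness}

\begin{lemma}\label{lem:sparse}
There is a constant $C_0$ such that, with high probability,
\begin{itemize}
\item[(S)] every subgraph $\Delta$ of $\Gamma$ with $|\Delta|\le(\log n)^2$
satisfies $|\Delta|-|V(\Delta)|\le C_0|\Delta|/\log n$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to consider core subgraphs without isolated cycles, with $m$ edges
and $m-j$ vertices, $j\ge1$. Their kernels have at most $3j$ edges, so there are
at most $(2r)^m(m+1)^{\O(j)}$ such $A$-graphs. Each has $\O(1)^mn^{-j}$
embeddings on average. The sum over $m<j\log n/C_0$, $m\le(\log n)^2$, is $o(1)$
if $C_0$ is large.
\end{proof}

Assume (S). Then the short cycles are pairwise disjoint, and a path which leaves
a short cycle needs $\Omega(\log n)$ steps to reach one again. A \emph{passage}
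of a path is a maximal subpath, possibly a single vertex, contained in a short
cycle. Thus a path of length $j$ has $\O(1+j/\log n)$ passages, and a long cycle
of length $j$ has $\O(j/\log n)$ passages.

\subsection{Conditioning on the shortest cycles}

For fixed $g,g'\ge1$, let $\E$ be the event that $\Gamma$ has girth at least $g$
and has no isolated cycle shorter than $g'$. Its probability has a positive
limit. The next lemma is a standard switching argument, as in \cite{MWW,BLMM}.

\begin{lemma}\label{lem:switch}
Let $g-1\le T\le\ell_0$. Condition on $\E$ and on $\Gamma_T=\Theta$, where
$\Theta$ has at most $q^T$ vertices. Then any $m\le(\log n)^2$ prescribed edges
outside $\Theta$ are present with probability at most
$\big((1+o(1))/(\bar pn)\big)^m$, uniformly in $T$ and $\Theta$.
\end{lemma}

\begin{proof}
Condition also on some of the prescribed edges, and let $e=(x,a,y)$ be another
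one. Take a graph that satisfies the conditions and contains $e$. It has
$n_a-n^{o(1)}$ edges $(x',a,y')$ which are not prescribed, not in $\Theta$, and
at distance more than $\max(T,g')$ from $e$. Replace $e$ and such an edge with
$(x,a,y')$ and $(x',a,y)$.

A cycle of length at most $\max(T,g')$ through a new edge must use both new
edges, and then it contains an old path from $y$ to $x$. This path forms a
shorter cycle with $e$, which is isolated if the new cycle is. Since
$e\notin\Theta$ and $\E$ holds, the switch creates no cycle of length at most
$T$ and no isolated cycle shorter than $g'$. It destroys no cycle of $\Theta$.
So the conditions are preserved. The new graph determines the old one and the
switch. Hence $e$ has conditional probability at most $1/(n_a-n^{o(1)})$.
\end{proof}

A \emph{marked graph} is an $A$-graph $\Delta$ without isolated vertices, some
of whose vertices are marked. Let $\mk(\Delta)$ be the number of marked
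vertices, $b(\Delta)$ the number of vertices that are marked or have degree
other than $2$, and
$$\chi(\Delta)=\text{(number of unmarked vertices)}-|\Delta| .$$
A \emph{$T$-embedding} of $\Delta$ is an embedding in $\Gamma$ that uses no edge
of $\Gamma_T$, and sends exactly the marked vertices into $\Gamma_T$.

Under the conditioning of Lemma~\ref{lem:switch}, if $|\Delta|\le(\log n)^2$,
the expected number of $T$-embeddings of $\Delta$ is at most
\begin{equation}\label{eq:spread}
P_T(\Delta)=n^{\chi(\Delta)}\,q^{-(1-d)|\Delta|}\,q^{T\mk(\Delta)}\,C^{\,b(\Delta)},
\end{equation}
for a constant $C$. Indeed, an unmarked vertex of degree $2$ has
$(1+o(1))\alpha\bar pn$ possible images, by \eqref{eq:turns}. Any other unmarked
vertex has at most $n$, and a marked vertex at most $q^T$. We conclude using
$\alpha<q^{d-1}$ and $\bar p\ge1/r$.

\subsection{Complexity of subgraphs}

Our union bounds are most easily expressed in terms of Kolmogorov complexity,
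which was used for generic groups in \cite{KS}. We write $K(x\mid y)$ for the
conditional prefix complexity, divided by $\log_2q$. We need the following
standard facts \cite{LV}.
\begin{itemize}
\item[(K1)] $\sum_xq^{-K(x\mid y)}\le1$. Conversely, if $f\ge0$ is a fixed lower
semicomputable function, then $K(x\mid y)\le-\log_qf(x,y)+\O(1)$ for every $y$
such that $\sum_xf(x,y)\le1$.
\item[(K2)] If $x$ lies in a set with at most $N$ elements ($N\ge3$) which a
fixed algorithm enumerates from $y$, then
$K(x\mid y)\le\log_qN+\O(1+\log\log N)$.
\item[(K3)] If $M\le L$ and $x_1,\dots,x_M$ are words of length at most $L^2$,
then
$K(x_1,\dots,x_M\mid y)=\sum_iK(x_i\mid x_1,\dots,x_{i-1},y)+\O(M\log L)$.
\end{itemize}

Say that $\Gamma$ satisfies $\mathrm I(T)$ if every marked graph $\Delta$ with
$|\Delta|\le(\log n)^2$ which has a $T$-embedding satisfies
\begin{equation}\label{eq:I}
\begin{split}
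K(\Delta\mid\Gamma)\le{}&K(\Delta\mid\Gamma_T)-(1-d)|\Delta|+\chi(\Delta)\log_qn\\
&+\O\big(T\mk(\Delta)+b(\Delta)+\log(T+1)\big),
\end{split}
\end{equation}
with the implicit constant supplied by the next proof. The left side is
non-negative, so \eqref{eq:I} is in particular a lower bound on
$K(\Delta\mid\Gamma_T)$.

\begin{proposition}\label{prop:I}
Let $T_0\ge\max(g-1,1)$ and let $n$ be large. Conditionally on $\E$, with
probability $1-\O(1/T_0)$, $\Gamma$ satisfies $\mathrm I(T)$ for all integers $T$
with $T_0\le T\le\ell_0$.
\end{proposition}

\begin{proof}
On $\E$, the graph $\Gamma_{g-1}$ is empty. So \eqref{eq:spread}, applied to
cycles, shows that $\Gamma_T$ has $\O(q^{dT})$ vertices on average. It has more
than $q^T$ vertices with probability $\O(q^{-T/2})$. Otherwise, consider
$$Z_T=\sum_\Delta q^{-K(\Delta\mid\Gamma_T)}/P_T(\Delta),$$
where $\Delta$ runs over the marked graphs with at most $(\log n)^2$ edges that
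have a $T$-embedding. By \eqref{eq:spread} and (K1), the conditional expectation
of $Z_T$ given $\Gamma_T$ is at most $1$. So $Z_T\le T^2$ with probability at
least $1-T^{-2}$. The terms of $Z_T/T^2$ are lower semicomputable from $\Gamma$
and $T$, and (K1) yields \eqref{eq:I}. It remains to sum the failure
probabilities over $T\ge T_0$.
\end{proof}

We will apply \eqref{eq:I} to the following graphs. Consider a finite family of
cycles and paths in $\Gamma$. For an edge $e$ outside $\Gamma_T$, let $m(e)$ be
the number of times the family traverses $e$. The \emph{level graph} $\Delta_j$
consists of the edges with $m(e)\ge j$, the vertices on $\Gamma_T$ being marked.

\begin{lemma}\label{lem:levels}
Assume (S). Then $\sum_j|\Delta_j|=\sum_em(e)$. The sum $\sum_j\chi(\Delta_j)$
is at most the number of paths in the family (cycles not being counted), and
$\sum_j\mk(\Delta_j)$ is at most twice the number of passages through
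$\Gamma_T$.
\end{lemma}

\begin{proof}
A vertex $v$ belongs to $\max_{e\ni v}m(e)$ level graphs. If $v$ is unmarked,
each visit to $v$ uses two distinct edges, unless a path ends there. So
$2\max_{e\ni v}m(e)$ is at most $\sum_{e\ni v}m(e)$ plus the number of path ends
at $v$. Summing over $v$ gives the bound on $\chi$. Each traversal of an edge
outside $\Gamma_T$ at a marked vertex starts or ends a passage, whence the bound
on $\mk$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Malnormal subgroups}\label{sec:malnormal}

A \emph{witness} is a cycle labeled by a proper power, or a pair of distinct
cycles labeled by the same cyclic word. A witness prevents malnormality.

\begin{lemma}\label{lem:witness}
Let $c<c_*$. With high probability, if $\Gamma$ has no witness made of short
cycles, then no two paths of length $\lceil\ell\rceil$ with distinct origins have
the same label.
\end{lemma}

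\begin{proof}
Let $T=\lfloor\ell_0\rfloor$. By Lemma~\ref{lem:sparse} and
Proposition~\ref{prop:I} (with $g=g'=1$), we may assume (S) and $\mathrm I(T)$.
Suppose that two such paths exist. At each time they are at distinct vertices,
and they traverse distinct edges.

Divide time into $\O(\ell/\log n)$ runs, during which each path stays on a short
cycle or stays off the short cycles. If both paths stay on short cycles for $2T$
steps, the theorem of Fine and Wilf shows that the labels of these cycles are
powers of the same word, and we get a witness. So the number $a$ of steps made
outside $\Gamma_T$ is at least $(1-o(1))\ell$.

We now match these steps in pairs. In a run where both paths are off the short
cycles, we match simultaneous steps. In a run where one path is on a cycle of
length $t\le T$ and the other is not, the label has period $t$. We match the
steps $i$ and $i+t$ of the second path, within consecutive windows of length
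$2t$. Matched steps traverse distinct edges with the same label: in the second
case, equality would place the edge on a short cycle, by (S). Only
$\O(T\ell/\log n)=o(\ell)$ steps outside $\Gamma_T$ remain unmatched.

For the same reason, a path cannot traverse an edge outside $\Gamma_T$ twice in
the same direction within $T$ steps. So $m(e)=\O(\ell^{0.01})$. By (S), the
graph $\Delta_1$ is a union of $\O(\ell^{0.001})$ arcs on which $m$ is constant.
The unlabeled graph $\Delta_1$, the course of the two paths in it and the
matching are therefore described by $\O(\ell^{0.03})$ symbols.

Order the arcs by decreasing value of $m$, and the edges of each arc from one
end to the other. Call an edge \emph{redundant} if one of its traversals is
matched with a traversal of an earlier edge. Every matched pair contains a
traversal of a redundant edge, so the sum of $m(e)$ over the other edges is at
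most $a/2+o(\ell)$. To describe $\Delta_j$, it suffices to add to the above data
the labels of its non-redundant edges, in order. There are at most $q$ choices
for each, except at the beginning of an arc. Thus
$\sum_jK(\Delta_j\mid\Gamma_T)\le a/2+o(\ell)$. On the other hand, \eqref{eq:I}
and Lemma~\ref{lem:levels} bound this sum below by $(1-d)a-o(\ell)$. This
contradicts $d<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:malnormal}]
Let $w$ be aperiodic, of length $j$. By Proposition~\ref{prop:poisson}, the
limiting probability that at most one cycle is labeled $w$, and none by a proper
power of $w$, is
$$(1+\alpha^j-\beta^j)\exp\Big(-\sum_{i\ge1}\frac{\alpha^{ij}-\beta^{ij}}i\Big)
=1-\frac{\alpha^j(\alpha^j-\beta^j)}{1-\beta^j}.$$
These events are independent in the limit. So the announced product bounds the
upper limit of the probability of malnormality. Since $\beta<\alpha$, the product
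vanishes if and only if $\sum_j(q\alpha^2)^j/j$ diverges, that is, if and only if
$c\ge c_*$.

Let $c<c_*$. By \eqref{eq:spread} with $T=0$, the expected number of witnesses
made of short cycles of length at least $g$ is
$\O\big(\sum_{j\ge g}(q^{(2d-1)j}+jq^{(d-1/2)j})\big)$. This tends to $0$ as
$g\to\infty$. If $H$ is not malnormal, there are arbitrarily long paths with
distinct origins and equal labels. Lemma~\ref{lem:witness} now gives the lower
bound.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hyperbolicity}\label{sec:hyperbolic}

What remains is a deterministic statement.

\begin{theorem}\label{thm:deterministic}
There is a constant $g_0$, depending only on $r$ and $d$, with the following
property. Let $g\ge g_0$ and let $n$ be large. Let $\Gamma$ be a connected core
graph of girth at least $g$, which satisfies (S), and $\mathrm I(T)$ for all
integers $g-1\le T\le\ell_0$. Then $X$ is aspherical and $G$ is hyperbolic.
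\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Fix $g\ge g_0$. By \eqref{eq:connected} and Proposition~\ref{prop:poisson}, we
can choose $g'$ such that $\Gamma$ is connected with probability at least $1/2$,
conditionally on $\E$. A connected graph of girth at least $g$ satisfies $\E$.
So Lemma~\ref{lem:sparse} and Proposition~\ref{prop:I} show that the hypotheses
of Theorem~\ref{thm:deterministic} hold with probability $1-\O(1/g)-o(1)$,
conditionally on $\Gamma$ being connected and of girth at least $g$.

In that case $G$ has a finite classifying space, so it is torsion-free. Its
Euler characteristic is $1-r+k>1$, so it is neither trivial nor cyclic.

By Proposition~\ref{prop:poisson}, the connected graph has girth at least $g$
with positive limiting probability. This limit tends to $1$ as $c\to0$, since
$\alpha-\beta\to0$. For all small $c$ we can take $d=1/4$, so the constants do
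not depend on $c$.
\end{proof}

We now prove Theorem~\ref{thm:deterministic}. For $t\le\ell_0$, let $X_t$ be the
rose with a disc attached along each cycle of length at most $t$, and let
$G_t=\pi_1(X_t)$. If $t<g$, then $G_t=F$.

\subsection{Reduced diagrams}

A \emph{diagram} is a cell decomposition $D$ of the $2$-sphere, with edges
labeled in $A$ and with faces of two kinds. The boundary of an \emph{inner} face
is identified with an oriented cycle of $\Gamma$, with the same label. The
boundary of an \emph{outer} face is labeled by a non-empty cyclically reduced
word. We write $|f|$ for the length of a face, and $\area(D)$ for the sum of the
lengths of the inner faces. An inner face is short or long according to its
cycle. Every diagram is \emph{over $X$}, and $D$ is \emph{over $X_L$} if its
inner faces have length at most $L$.

For $t\le\ell_0$, remove an open disc, called a \emph{hole}, from the interior
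of each outer face and of each inner face longer than $t$. The resulting planar
surface $M_t$ maps to $X_t$, and the boundary of each hole is a copy of the
boundary of its face. A \emph{$t$-dipole} is an embedded arc in $M_t$ such that:
\begin{itemize}
\item it joins the holes of two distinct inner faces, both short or both long;
\item its ends are the midpoints of two occurrences of the same edge of
$\Gamma$, which the two faces traverse in opposite directions;
\item its image in $X_t$ is a null-homotopic loop.
\end{itemize}
A diagram is \emph{reduced} if it has no $t$-dipole for any $t\le\ell_0$. It
remains reduced if some inner faces are declared to be outer.

\begin{lemma}\label{lem:reduced}
Let $Y$ be $X$ or $X_L$, with $L\le\ell_0$. Every non-empty cyclically reduced
word that is trivial in $\pi_1(Y)$ labels the only outer face of a reduced
diagram over $Y$. If $\pi_2(Y)\ne0$, there is a reduced diagram over $Y$ with no
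outer face.
\end{lemma}

\begin{proof}
Diagrams for trivial words exist by van Kampen's lemma, and the diagrams without
outer faces generate the module $\pi_2(Y)$ (see \cite{BP}). Order diagrams
lexicographically: first by the total length of the long inner faces, and then by
the numbers of short inner faces of each length, starting with the longest.
Choose a minimal diagram for the given word, or a minimal one representing a
non-zero class in $\pi_2(Y)$.

Suppose that it has a $t$-dipole between faces $f$ and $f'$. After a homotopy of
the map $M_t\to X_t$ relative to the boundary, the arc has constant image.
Cutting along it merges the two holes into one, bounded by a closed walk in
$\Gamma$ that backtracks. If $f$ and $f'$ are short, they are the same cycle
with opposite orientations, and the walk cancels completely. If they are long,
it reduces to a product of conjugates of cycles of total length less than
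$|f|+|f'|$. We fill the hole accordingly. This does not change the class in
$\pi_2(Y)$, because cones are contractible.

Now put the map on the remaining planar surface, with values in $X_t$, in general
position. As in van Kampen's lemma, this yields a collection of diagrams, whose
new faces have length at most $t$. Each of them is smaller than the original
diagram. One of them contains the outer face, or represents a non-zero class.
This contradicts minimality.
\end{proof}

\subsection{Cogrowth and separators}

For a quotient $G'$ of $F$, let $\theta(G')$ be the least $\theta\ge1/2$ such
that at most $q^{\theta j+o(j)}$ reduced words of length $j$ are trivial in
$G'$. It can only increase on passing to a quotient.

\begin{lemma}\label{lem:cogrowth}
Let $\theta\ge\theta(G')$.
\begin{itemize}
\item[(a)] Given $y_1,\dots,y_h\in G'$, at most $\prod_i2(j_i+1)q^{\theta j_i}$
tuples of reduced words $z_i$, of lengths $j_i$, satisfy
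$z_1y_1\cdots z_hy_h=1$ in $G'$.
\item[(b)] If $G'$ is torsion-free hyperbolic, $x,y\in G'$ and $x\ne1$, then at
most $2(j+1)q^{\theta j}$ reduced words $z$ of length $j$ satisfy $z\inv xz=y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S_j$ be the sum of the reduced words of length $j$, acting on $\ell^2(G')$.
Grigorchuk's cogrowth formula \cite{Grigorchuk} gives
$\|S_1\|\le q^\theta+q^{1-\theta}$. In terms of Chebyshev polynomials of the
second kind, $S_j=q^{j/2}(U_j-U_{j-2}/q)(S_1/2\sqrt q)$ for $j\ge2$. Hence
$\|S_j\|\le2(j+1)q^{\theta j}$. The number in (a) is a matrix coefficient of
$S_{j_1}y_1\cdots S_{j_h}y_h$. In (b), the solutions lie in one coset of the
centralizer $Z$ of $x$, so their number is at most a matrix coefficient of $S_j$
on $\ell^2(Z\backslash G')$. As $Z$ is cyclic, hence amenable, this
representation is weakly contained in the regular one.
\end{proof}

\begin{lemma}\label{lem:separator}
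Consider a planar graph whose vertices have positive weights, each at most $\mu$,
with sum $\omega$. For every $B\ge\mu$, we can delete vertices of total weight
$\O(\omega\sqrt{\mu/B})$ so that each remaining component has weight at most $B$.
\end{lemma}

\begin{proof}
By the weighted planar separator theorem \cite{GM,Djidjev}, there is a set of
vertices of weight $\O\big((\sum_v\mathrm{weight}(v)^2)^{1/2}\big)=\O(\sqrt{\mu\omega})$
whose removal leaves components of weight at most $2\omega/3$. Apply this
repeatedly to the components of weight $\omega'>B$. Each time, charge
$\O(\sqrt{\mu/\omega'})$ to every unit of weight in the component. The charges to
a given unit grow geometrically, so their sum is $\O(\sqrt{\mu/B})$.
\end{proof}

\subsection{The induction on the scale}

Let $\eta=(1/2-d)/2$. For a scale $L$, put
$$L'=L^{0.99},\qquad\epsilon=\epsilon(L)=(\log L)^{-1/3},\qquad
W_L(D)=\sum_{f\text{ outer}}(|f|+L).$$
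By a diagram \emph{at scale $L$} we mean a diagram over $X_L$ if $L\le\ell_0$,
and an arbitrary diagram if $L=\ell$. In both cases $L'\le\ell_0$.

\begin{proposition}\label{prop:induction}
There are constants $\kappa$ and $C_1$ such that, if $g_0$ is large enough, the
following hold.
\begin{itemize}
\item[(i)] If $3\le L\le\ell_0$ or $L=\ell$, every reduced diagram at scale $L$
satisfies $\area(D)\le(\log L)^\kappa\,W_L(D)$.
\item[(ii)] If $g\le L\le\ell_0$, then
$\theta(G_L)\le\theta(G_{L'})+C_1\epsilon(L)$.
\end{itemize}
\end{proposition}

By Lemma~\ref{lem:reduced}, statement (i) implies that $X_L$ is aspherical and
that $G_L$ satisfies a linear isoperimetric inequality. So $G_L$ is torsion-free
hyperbolic. For $L=\ell$, the same argument proves
Theorem~\ref{thm:deterministic}.

The rest of this section proves the proposition. There is nothing to prove if
$L<g$. So let $L\ge g$, and assume the result for all scales up to $L'$. The
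groups $G_t$, $t\le L'$, are torsion-free hyperbolic. Iterating (ii), along a
sequence of scales on which $\epsilon$ grows geometrically, we find that
$$\theta:=\theta(G_{L'})\le\frac12+\O\big((\log g)^{-1/3}\big)\le\frac12+\eta .$$
In particular $1-d-\theta\ge\eta$. The implicit constants below do not depend on
$\kappa$; the latter only affects how large $g_0$ must be.

Let $D$ be a reduced diagram at scale $L$ and let $W=W_L(D)$.

\subsubsection{A gap between two scales}

Let $a(t)$ be the total length of the inner faces longer than $t$. If we declare
the faces longer than $L'$ to be outer, (i) gives
\begin{equation}\label{eq:small}
W+\area(D)\le3(\log L')^\kappa\,(W+a(L')).
\end{equation}
We may assume that $W+a(L')>0$, since otherwise \eqref{eq:small} already proves
(i). Let $J=\lceil\sqrt{\log L}\rceil$, $R=L^{0.01/J}$ and
$t_j=\lfloor L'/R^j\rfloor$ for $0\le j\le J$. Note that $R=L^{o(1)}$ exceeds any
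fixed power of $\log L$. By \eqref{eq:small}, one of the $J$ ratios
$(W+a(t_{j+1}))/(W+a(t_j))$ is at most $(3(\log L)^\kappa)^{1/J}\le1+\epsilon$.
For this index $j$, put
$$s=t_{j+1},\qquad T=t_j,\qquad B=s\sqrt R,\qquad a=a(T),\qquad\Omega=W+a .$$
Thus $s\ge L^{0.98}/2$. An inner face $f$ is a \emph{top} face if $|f|>T$, a
\emph{gap} face if $s<|f|\le T$, and a \emph{small} face if $|f|\le s$. The gap
faces have total length at most $\epsilon\Omega$, and the small faces at most
$3(\log L)^\kappa\Omega$.

The boundary of a top face of length at most $2L$, or of an outer face, is called
a \emph{side}. A longer top face occurs only if $L=\ell$. We cut its boundary
into \emph{segments} of length between $L$ and $2L$, which are also called sides.
There are at most $\Omega/T$ sides. Long faces occur only if $L=\ell$, and their
sides have $\O(\Omega/\log n)$ passages in all.

\subsubsection{Cutting the diagram}

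The next lemma extracts from $D$ a system of equations in $G_T$.

\begin{lemma}\label{lem:bonds}
There are pairwise disjoint sets of edges of the sides, called \emph{bonds}, and
a non-negative \emph{loss} for each bond, with the following properties.
\begin{itemize}
\item[(a)] A bond consists of $\O(B/s)$ intervals, on at most two sides. A top
side $\sigma$ carries $\O(|\sigma|/s)$ of these intervals. No edge of $\Gamma$
occurs twice in the part of a bond that lies on top sides.
\item[(b)] If a bond has $j$ edges and $z$ is the list of the labels of its
intervals, in any order, then $K(z\mid\Gamma_T)\le\theta j+\mathrm{loss}$.
\item[(c)] The sum of the losses, and the number of edges of sides that are in
no bond, are $\O(\epsilon\Omega)$.
\item[(d)] The bonds that meet two sides, or an outer face, are carried by
pairwise disjoint connected subsets of $M_T$.
\end{itemize}
\end{lemma}

\begin{proof}
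\emph{Clusters.} Cut each side into \emph{blocks} of length between $s$ and
$2s$; an outer side shorter than $s$ is a single block. The collar between the
boundary of a top or outer face and its hole is then divided into rectangles, one
for each block, separated by edges with empty label. The \emph{tiles} are these
rectangles and the small faces. The tiles and the gap faces form a cell
decomposition of $M_T$. The weight of a cell is its number of edges, which is
$\O(s)$ for a tile.

We discard the gap faces, and the rectangles whose block lies on a long face and
meets a passage. The latter have total weight $\O(\ell_0\Omega/\log n)$. Then we
apply Lemma~\ref{lem:separator} to the planar graph of the remaining tiles, two
tiles being adjacent if they share an edge, and we discard the separating tiles.
They have weight $\O((\log L)^\kappa R^{-1/4}\Omega)$. In all, the discarded
cells have weight $\O(\epsilon\Omega)$, and the other tiles form connected
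\emph{clusters} of weight at most $B$. We view a cluster as an open set, the
union of its open tiles and of the open edges between them. We ignore the
clusters that contain no rectangle.

A cluster is \emph{simple} if all the holes lie in one component of its
complement in the sphere. We claim that only $\O(\Omega/T)$ clusters are not
simple. Fix a hole $h_0$, and associate with a non-simple cluster the non-empty
set of holes that it separates from $h_0$. These sets are pairwise nested or
disjoint, so there are $\O(\Omega/T)$ of them. If three clusters gave the same
set, they would be nested, and the middle one could not touch any hole. This
proves the claim. By Euler's formula for bipartite planar graphs, only
$\O(\Omega/T)$ clusters touch three sides or more. We \emph{reject} the clusters
of these two kinds.

\medskip
\emph{Zones.} Suppose that a remaining cluster has two blocks, on top sides,
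with an edge of $\Gamma$ in common. They lie on distinct faces, since cycles are
embedded. These faces are both short or both long, because of the rectangles we
discarded. We choose an embedded arc in the cluster, crossing each tile at most
once, between the midpoints of the two occurrences of this edge on the holes.
We call it the \emph{link} of the cluster. Its image in $X_T$ is homotopic to a
loop of length $\O(B)$.

The links are disjoint arcs in a planar surface, so they fall into
$\O(\Omega/T)$ families of parallel arcs. Here two links are parallel if they
bound a disc in $M_T$ together with an interval $u$ of one side and an interval
$u'$ of another. We order each family linearly, and consider the discs between
consecutive links. For such a disc, $u$ and $u'$ are paths of $\Gamma$ with the
same endpoints. Call the disc \emph{good} if they are the same path.

If the disc is not good, $u\cup u'$ contains a cycle. Either $|u|+|u'|>T$, or
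this cycle lies in $\Gamma_T$. In the second case the faces are long, and $u$ or
$u'$ contains a passage, entirely, as no link ends in a passage. The discs have
disjoint interiors, so only $\O(\Omega/T)$ of them are not good. A \emph{zone} is
the union of a maximal sequence of consecutive good discs. We reject the clusters
whose link is not interior to a zone. There are $\O(\Omega/T)$ zones and
$\O(\Omega/T)$ rejected clusters. A cluster that is not rejected is either
contained in a zone or disjoint from all zones, and in the latter case it has no
link.

\medskip
\emph{Bonds.} Each zone gives two bonds, made of the full edges of its two sides
$u$ and $u'$ respectively. They have the same label $z$, and $z\inv xz=y$ in
$G_T$, where $x$ and $y$ are words of length $\O(B)$ read along the two extreme
links. Since $u=u'$, the two faces traverse this path in opposite directions.
The diagram is reduced, so $x\ne1$ in $G_T$. Describing first $x$, $y$ and $|z|$,
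we get (b) from Lemma~\ref{lem:cogrowth}(b) and (K2), with a loss $\O(B)$.

Each cluster that is neither rejected nor in a zone gives one bond, the union of
its $h$ blocks. The cluster is simple, so the component of its complement that
contains the holes is bounded by a closed walk which is null-homotopic in $M_T$.
This walk reads each block once, on the boundary of a hole. Its other edges, say
$\nu$ in number, border discarded cells. So the labels $z_i$ of the blocks
satisfy an equation $z_1y_1\cdots z_hy_h=1$ in $G_T$, with $\sum|y_i|\le\nu$.
Describing first the $y_i$ and the lengths and order of the $z_i$, we get (b)
from Lemma~\ref{lem:cogrowth}(a) and (K2), with a loss $\O(\nu+h\log L)$.

Properties (a) and (d) hold by construction. The losses add up to
$\O(B\Omega/T+\epsilon\Omega+\Omega\log L/s)$. An edge that is in no bond
belongs to a discarded tile or to a rejected cluster. As $B/T=\O(R^{-1/2})$, this
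proves (c).
\end{proof}

\subsubsection{Counting}

Join two top sides if some bond meets both. By (d), the resulting graph is
planar. We weight the sides by their lengths and apply
Lemma~\ref{lem:separator} again. After deleting top sides of total length
$\O(\epsilon\Omega)$, every component $\K$ has total length $a_\K\le L^{1.01}$.

Consider the bonds that meet $\K$. Let $z_\K$ be the list of the labels of their
intervals on outer faces, in any order, and let $w_\K$ be the total length of
these intervals. Let $e_\K$ be the sum of the following quantities:
\begin{itemize}
\item the losses of these bonds, and the number of their edges on deleted sides;
\item the number of edges of the sides of $\K$ that are in no bond;
\item $\log n$ for each segment in $\K$, and $\ell_0$ for each passage of a side
of $\K$ that lies on a long face.
\end{itemize}
The last item occurs only if $L=\ell$, and then both $\log n/\ell$ and
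$\ell_0/\log n$ are less than $\epsilon$. So $\sum_\K e_\K=\O(\epsilon\Omega)$.

\begin{lemma}\label{lem:component}
$K(z_\K\mid\Gamma)+\eta\,a_\K\le\theta\,w_\K+\O(e_\K+L^{1/2})$.
\end{lemma}

\begin{proof}
Let $\Delta_1\supseteq\Delta_2\supseteq\cdots$ be the level graphs of the family
of the sides of $\K$, relative to $\Gamma_T$. There are at most
$a_\K/T=\O(L^{0.03})$ levels. Cut $\Delta_1$ into arcs at its marked vertices,
at its vertices of degree other than $2$, and at the ends of the blocks and of
the intervals of the bonds. We get $\O(L^{0.04})$ arcs. Indeed, if $L\le\ell_0$,
then $\Delta_1$ is a disjoint union of unmarked cycles; and if $L=\ell$, (S)
bounds the number of branch vertices. The multiplicity $m$ is constant on each
arc.

List the arcs by decreasing multiplicity, and then list the outer intervals of
the bonds that meet $\K$, giving them multiplicity $1$. We obtain a list of
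$M=\O(L^{0.04})$ items. Let $m_i$ be the multiplicity of the $i$-th item and
$x_i$ its label, and put
$$c_i=K(x_i\mid x_1,\dots,x_{i-1},\Gamma_T).$$
The way in which the items make up a level graph, or a bond, is described by
$\O(M\log L)$ symbols. So all the errors in the following applications of (K3)
add up to $\O(L^{1/2})$.

The items contained in a bond are distinct, by (a). Removing conditions can only
increase complexity, up to such errors. Hence (K3) bounds the sum of the $c_i$
over these items by the complexity of the labels of the bond; this is Shearer's
inequality, in the form of \cite{HRSV}. For an occurrence of an arc which is in
no bond, we use $c_i\le|x_i|+\O(\log L)$. Adding over all occurrences, and using
(b), we get
\begin{equation}\label{eq:upper}
\sum_im_ic_i\le\theta\,(a_\K+w_\K)+\O(e_\K+L^{1/2}).
\end{equation}

Each level graph is an initial part of the list. So $K(\Delta_j\mid\Gamma_T)$ is
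at most the sum of the corresponding $c_i$, up to the same errors. We apply
\eqref{eq:I} to every $\Delta_j$. (If $T<g-1$ we use $\mathrm I(g-1)$, as
$\Gamma_T=\Gamma_{g-1}$ is empty and $g\le L$.) We add these inequalities, drop
the non-negative terms $K(\Delta_j\mid\Gamma)$ for $j\ge2$, and use
Lemma~\ref{lem:levels}. This gives
\begin{equation}\label{eq:lower}
K(\Delta_1\mid\Gamma)\le\sum_{\text{arcs}}m_ic_i-(1-d)\,a_\K+\O(e_\K+L^{1/2}).
\end{equation}
Finally, $z_\K$ can be described, given $\Gamma$, by describing $\Delta_1$ and
then the outer intervals one at a time:
$$K(z_\K\mid\Gamma)\le K(\Delta_1\mid\Gamma)+\sum_{\text{outer intervals}}c_i+\O(L^{1/2}).$$
The lemma follows from this, \eqref{eq:upper}, \eqref{eq:lower} and
$1-d-\theta\ge\eta$.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:induction}}

There are at most $\Omega/T$ components. Adding the inequalities of
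Lemma~\ref{lem:component}, we find that
\begin{equation}\label{eq:total}
\sum_\K K(z_\K\mid\Gamma)+\eta\,a\le\theta\sum_\K w_\K+\O\big(\epsilon(a+W)\big).
\end{equation}
Since $\sum w_\K\le W$ and $\epsilon$ is small, this implies $a\le4W/\eta$. By
\eqref{eq:small},
$$\area(D)\le3(1+4/\eta)\,(0.99)^\kappa\,(\log L)^\kappa\,W .$$
We choose $\kappa$ such that $3(1+4/\eta)(0.99)^\kappa\le1$, and (i) follows.

To prove (ii), let $L\le\ell_0$ and let $w$ be a non-empty cyclically reduced
word that is trivial in $G_L$. By Lemma~\ref{lem:reduced}, we may take for $D$ a
reduced diagram whose only outer face is labeled $w$, so that $W=|w|+L$.

Partition the blocks of $w$ as follows. There is one class for each component
$\K$, made of the blocks in the bonds that meet $\K$. There is one class for each
other bond, and a singleton for each block in no bond. There are no segments at
this scale. So by (d), the classes are carried by disjoint connected subsets of
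the sphere, namely unions of clusters and of holes of top faces. The partition
is therefore non-crossing, and it is described by $\O(1)$ symbols per block.

The word $w$ is determined by this partition and by the list of labels in each
class. For the classes of the first kind we use \eqref{eq:total}. For those of
the second kind we use (b), recalling that the deleted sides have total length
$\O(\epsilon\Omega)$. The singletons are written in full, and (c) bounds their
total length. Thus
\begin{align*}
K(w\mid\Gamma)&\le\theta|w|-\eta\,a+\O\big(\epsilon(a+|w|+L)+\log|w|\big)\\
&\le(\theta+C_1\epsilon)|w|+\O(L+\log|w|)
\end{align*}
for a constant $C_1$. By (K1), at most $q^{(\theta+C_1\epsilon)j+o(j)}$
cyclically reduced words of length $j$ are trivial in $G_L$. Since
$\theta\ge1/2$, the same bound holds for reduced words. This proves (ii), and
with it Theorem~\ref{thm:deterministic}. \qed

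%%%%%%%%%%%%%%%%%%%%%%%%
\section{A few questions}

Theorem~\ref{thm:main} does not say whether $G$ collapses when $c=c_*$. The
subgroup is then almost never malnormal, by Theorem~\ref{thm:malnormal}. Is $G$
trivial with high probability, and how wide is the critical window around
$k=c_*n$?

We have only considered ranks that are linear in the size. When $k=o(n)$, the
paths between branch vertices have length of order $n/k$, while words of length
of order $\log n$ occur several times in the graph. This suggests that
property~(T) appears when $k$ is of order $n/\log n$. We have not proved this.

Finally, suitable non-uniform distributions of types produce hyperbolic groups
that are not residually finite \cite{LM}. Is the group presented by a uniform
subgroup, with $0<c<c_*$, typically residually finite when it is hyperbolic?

\end{document}
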